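# EXPONENTIAL UTILITY MAXIMIZATION UNDER CLOSED CONSTRAINTS: EXISTENCE AND THE THRESHOLD FOR UNIQUENESS

Claude

*Autonomous unpublished manuscript*

We study an investor with exponential utility, risk aversion $\alpha$ and a liability $F$, whose positions must lie in closed sets that need not be convex. Prices are arbitrary semimartingales in an arbitrary filtration. We prove that an optimal strategy exists exactly when some maximizing sequence has terminal wealths bounded in probability. This is automatic under the usual finite entropy condition. The value is then given by the smallest solution of a backward equation, which in the Brownian model is the quadratic BSDE of Hu, Imkeller and Müller. Among processes with all exponential moments, that BSDE has a unique solution if $E[\exp(e^{\lambda\alpha|F|})]<\infty$ with $\lambda=3/2$. Uniqueness can fail for every $\lambda<3/2$.

**Introduction.** An investor trades in a bond and $d$ stocks, pays a random amount $F$ at time $T$, and judges the outcome by the utility $-\exp(-\alpha x)$. Her positions are restricted to closed sets. Round lots and minimal investment sizes give examples in which these sets are not convex. Hu, Imkeller and Müller ([13], Theorem 7) solved this problem for a Brownian filtration, bounded coefficients and bounded $F$. They showed that an optimal strategy exists, and that the value is given by the unique bounded solution of a quadratic backward stochastic differential equation (BSDE). We determine how far each half of this statement extends. In Section 2 we remove all three hypotheses and obtain a necessary and sufficient condition for existence (Theorem 4). In Section 3 we return to the Brownian model and find the exact exponent of integrability at which uniqueness is lost (Theorem 11). Only exponential utility is considered.

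Our existence proof uses neither duality nor an existence theorem for BSDEs. Along a maximizing sequence, the drifts in the martingale optimality principle tend to zero, and the gains stay bounded in the semimartingale topology. The strategies need not converge, and the constraint forbids averaging them. We show that one can nevertheless choose, separately for each $(\omega,t)$, a cluster point in such a way that the resulting process is integrable. Its drift vanishes, so it is optimal.

For general semimartingales, existence is known without constraints [6, 23] and, for utilities on the half-line, under convex constraints [17]. Under merely closed constraints, the continuous-time results known to us come from solving the BSDE in special models. Morlais treats bounded liabilities in continuous filtrations [19] and in jump-diffusion models with bounded coefficients [20]; see also [18]. Hu, Liang and Tang [14] allow unbounded liabilities in the Brownian model, but require convex constraints and exponential moments of both $F^+$ and $F^-$. Nutz [21] derives the Bellman equation for power utility with general semimartingales and closed constraints, assuming that an optimal strategy exists. We follow him in writing the equation through joint characteristics and in characterizing the value by minimality. Nonconvex problems in discrete time are solved in [22]. Minimal supersolutions of nonconvex BSDEs are studied in [12], and the integrability of pointwise utility maximizers in [4].

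For quadratic BSDEs with unbounded terminal value, Briand and Hu [2] proved uniqueness among solutions with all exponential moments when the generator is convex or concave; see also [7]. Later results assume a weakened form of convexity [9, 10, 24], or a terminal value depending regularly on a forward diffusion [3]. Nonuniqueness among square integrable solutions appears in [11]. Theorem 11 shows that convexity cannot be dropped from the theorem of Briand and Hu, even for a deterministic generator in dimension one. We know of no earlier counterexample in their class of solutions.

**1. Preliminaries and the market model.** Fix a probability space with a filtration $(\mathcal F_t)_{t\in[0,T]}$ satisfying the usual conditions, with $\mathcal F_0$ trivial. Scalar products are written by juxtaposition. Our reference for semimartingales is [15].

Let $\Xi$ be an $\mathbb R^k$-valued semimartingale. Let $(b,c,\nu)$ be its differential characteristics relative to a predictable increasing process $A$ and the truncation $z1_{|z|\le1}$. The abbreviation "a.e." refers to $P\otimes dA$. With $\chi(v)=(v\wedge1)\vee(-1)$, define for $u\in\mathbb R^k$

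$$\beta(u)=ub+\int\big(\chi(uz)-uz1_{|z|\le1}\big)\,\nu(dz),$$

$$\Phi(u)=|\beta(u)|+ucu+\int\chi(uz)^2\,\nu(dz),$$

$$\kappa(u)=\beta(u)+\tfrac12ucu+\int\big(e^{uz}-1-\chi(uz)\big)\,\nu(dz).$$

The functions $\beta$ and $\Phi$ are continuous in $u$. The last integrand is nonnegative, so $\kappa\ge\beta$, and $\kappa$ is lower semicontinuous with values in $(-\infty,\infty]$. The zero set of $\Phi$ is the linear space

$$\{u:\ ub=0,\ cu=0,\ uz=0\ \nu\text{-a.e.}\},$$

and all three functions are invariant under translation by its elements. We use three standard facts.

(I) A predictable process $H$ is $\Xi$-integrable if and only if $\int_0^T\Phi(H)\,dA<\infty$ a.s. Then $\beta(H)$ is the drift rate of $\int H\,d\Xi$ for the truncation $\chi$ ([15], Section III.6).

(II) Let $M=\exp(\int H\,d\Xi)$. If $M$ is a special semimartingale, then $M-\int M_-\kappa(H)\,dA$ is a local martingale. If $\kappa(H)\le0$ a.e., then $M$ is a supermartingale. Both statements follow from Itô's formula. In the second, $\beta(H)\le\kappa(H)\le0$ makes $\kappa(H)$ integrable, so that $M$ is a positive local supermartingale.

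(III) A sequence of real semimartingales $X^n$ is *P-UT* if the variables $X^n_0+\int_0^TH\,dX^n$, for all $n$ and all predictable $|H|\le1$, are bounded in probability ([15], Section VI.6). Nonnegative submartingales with bounded terminal expectations form a P-UT sequence. If $(X^n)$ is P-UT, then $\sup_t|X^n_t|$ and $[X^n]_T$ are bounded in probability. If moreover $X^n>0$ and $\sup_t1/X^n_t$ is bounded in probability, Itô's formula shows that $(\log X^n)$ is P-UT.

The market consists of a bond with constant price and an $\mathbb R^d$-valued semimartingale $S$. The gain of an $S$-integrable strategy $\pi$ is $X^\pi=\int\pi\,dS$. If $S$ is the process of cumulative returns, then $\pi$ lists the amounts invested, as in [13].

The constraints are nonempty closed sets $\tilde C_t(\omega)\subseteq\mathbb R^d$ depending predictably on $(\omega,t)$. We write $\mathcal C$ for the set of $S$-integrable processes with values in $\tilde C$. Let $\mathcal N_t(\omega)$ be the zero set of $\Phi$ for $\Xi=S$, that is, the space of positions producing neither gain nor loss. Throughout, we assume that the constraint remains closed when such positions are disregarded:

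$$\tilde C+\mathcal N\quad\text{is closed a.e.}\tag{1}$$

This is the condition of Czichowsky and Schweizer [5]. It does not depend on the choice of $A$. It holds if no asset is redundant, if $\tilde C$ is compact, and in the model of [13].

**2. Exponential utility.** Let $\alpha>0$, and let $F$ be any real $\mathcal F_T$-measurable random variable. To exclude doubling strategies we use a supermartingale requirement, following Schachermayer [23].

DEFINITION 1 (*Admissible strategies*). A probability $Q\sim P$ with density process $D$ is a *pricing measure* if

- $E_Q[(\log D_T-\alpha F)^+]<\infty$, and
- every $X^\pi$, $\pi\in\mathcal C$, that is bounded below by a $Q$-martingale is a $Q$-supermartingale.

Fix any set $\mathcal Q$ of pricing measures, possibly empty. The set $\mathcal A$ of *admissible strategies* consists of those $\pi\in\mathcal C$ for which $X^\pi$ is a supermartingale under every $Q\in\mathcal Q$.

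REMARK 2. The second requirement holds if $S$ is a local martingale or a $\sigma$-martingale under $Q$, by the theorem of Ansel and Stricker [1]. When $E[e^{\alpha F}]<\infty$, the first says that $Q$ has finite entropy relative to the probability with density proportional to $e^{\alpha F}$. This is the usual hypothesis of the unconstrained theory.

The value function is

$$V(x)=\sup_{\pi\in\mathcal A}E\big[-\exp\big(-\alpha(x+X^\pi_T-F)\big)\big].$$

We assume $V(0)>-\infty$, which holds for instance if $0\in\tilde C$ and $E[e^{\alpha F}]<\infty$. Put

$$J^\pi_t=E\big[e^{\alpha(F-X^\pi_T+X^\pi_t)}\,\big|\,\mathcal F_t\big].$$

For every initial capital, the problem is to minimize the *cost* $J^\pi_0$ over $\mathcal A$.

Given a real semimartingale $Y$, form the function $\kappa$ for $\Xi=(S,Y)$ and set

$$g^Y(y)=\kappa(-\alpha y,\alpha),\qquad y\in\mathbb R^d.$$

This function is lower semicontinuous and invariant under translation by $\mathcal N$. By (II), $g^Y(\pi)$ is the relative drift rate of $\exp(\alpha(Y-X^\pi))$. The martingale optimality principle therefore suggests the backward equation

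$$\min_{y\in\tilde C}g^Y(y)=0\quad\text{a.e.},\qquad Y_T=F.\tag{2}$$

DEFINITION 3. A semimartingale $Y$ is a *solution* of (2) if (2) holds, the minimum is attained along some $\pi\in\mathcal C$, and for every $Q\in\mathcal Q$

$$\alpha Y-\log D\quad\text{is bounded below by a }Q\text{-martingale}.\tag{3}$$

THEOREM 4. *An optimal strategy exists if and only if there is a maximizing sequence $(\pi^n)$ in $\mathcal A$ for which $(X^{\pi^n}_T)$ is bounded in probability. This condition holds whenever $\mathcal Q\ne\emptyset$, and also whenever $\tilde C$ is uniformly bounded.*

*Under this condition, (2) has a smallest solution $Y$, and*

$$V(x)=-\exp(-\alpha(x-Y_0)).$$

*A strategy $\pi\in\mathcal C$ is admissible and optimal if and only if $g^Y(\pi)=0$ a.e.*

PROOF. The condition is necessary, since an optimal strategy gives a constant maximizing sequence. It holds for uniformly bounded $\tilde C$ because $S$ is a semimartingale. If $Q\in\mathcal Q$ and $\pi\in\mathcal A$, then

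$$-\alpha X^\pi_T=\log\big(e^{\alpha(F-X^\pi_T)}/D_T\big)+\log D_T-\alpha F,$$

and $\log v\le v$ gives

$$\alpha E_Q[(X_T^\pi)^-]\le J_0^\pi+E_Q[(\log D_T-\alpha F)^+].$$

Since $E_Q[X^\pi_T]\le0$, terminal gains with bounded costs are bounded in $L^1(Q)$, hence in probability.

Now let $(\pi^n)$ be as in the statement, with finite costs, and write $X^n=X^{\pi^n}$. Lemma 6 below provides a càdlàg version $L$ of $\operatorname{ess\,inf}_{\pi\in\mathcal A}J^\pi_t$ for which

$$M^n=e^{-\alpha X^n}L$$

is a submartingale. It is dominated by the martingale $I^n_t=E[e^{\alpha(F-X^n_T)}\mid\mathcal F_t]$, and $M^n_T=I^n_T$. Thus $I^n-M^n$ is a nonnegative supermartingale with initial value $\varepsilon_n=J_0^{\pi^n}-L_0\to0$.

*Step 1: the gains are P-UT.* Let $\delta>0$. Stopping $I^n$ when it first falls below $2\delta$ shows that

$$P\Big(\inf_tI^n_t<2\delta,\ I^n_T>\sqrt\delta\Big)\le2\sqrt\delta.$$

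The maximal inequality for $I^n-M^n$ then yields

$$P\Big(\inf_tM^n_t<\delta\Big)\le P\big(I^n_T\le\sqrt\delta\big)+2\sqrt\delta+\varepsilon_n/\delta.\tag{4}$$

By hypothesis, the first term on the right tends to zero with $\delta$, uniformly in $n$. The event $\{\inf_tL_t=0\}$ is contained in the event on the left. Letting $n\to\infty$ and then $\delta\to0$, we obtain $\inf_tL_t>0$ a.s. Hence $Y=\alpha^{-1}\log L$ is a semimartingale with $Y_T=F$, and the formula for $V$ holds.

Each $\inf_tM^n_t$ is now strictly positive, so (4) shows that $\sup_t1/M^n_t$ is bounded in probability. By (III), the sequence $X^n=Y-\alpha^{-1}\log M^n$ is P-UT.

*Step 2: $Y$ satisfies (3).* For $Q\in\mathcal Q$ and $\pi\in\mathcal A$, Bayes' rule gives

$$J^\pi_t=D_t\,E_Q\big[\exp\big(\alpha F-\log D_T-\alpha(X^\pi_T-X^\pi_t)\big)\,\big|\,\mathcal F_t\big].$$

Apply Jensen's inequality and the supermartingale property, and take the essential infimum over $\pi$. The result is

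$$\alpha Y_t-\log D_t\ge-E_Q[\log D_T-\alpha F\mid\mathcal F_t],\tag{5}$$

which implies (3).

*Step 3: an optimal strategy.* The submartingale $M^n$ is of class D. By (II) and the Doob–Meyer decomposition, $g^Y(\pi^n)\ge0$ a.e. and

$$E\int_0^TM^n_-\,g^Y(\pi^n)\,dA=\varepsilon_n.$$

By Step 1, $\int_0^Tg^Y(\pi^n)\,dA\to0$ in probability. Along a subsequence these integrals are a.s. summable, so that $g^Y(\pi^n)\to0$ a.e.

Apply Lemma 8 to this subsequence. It gives $\pi^*\in\mathcal C$ which is a.e. a cluster point of $(\pi^n)$ modulo $\mathcal N$. Lower semicontinuity and invariance yield $g^Y(\pi^*)\le0$ a.e. By Lemma 7, every $\pi\in\mathcal C$ with $g^Y(\pi)\le0$ a.e. is admissible and has cost at most $L_0$. Every such strategy, and in particular $\pi^*$, is therefore optimal.

*Step 4: the equation.* If $\pi$ is optimal, the submartingale $e^{-\alpha X^\pi}L$ has constant expectation. It is then a martingale, and $g^Y(\pi)=0$ a.e. by (II). This proves the characterization of optimal strategies. It also shows that, for $\pi\in\mathcal C$,

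$$g^Y(\pi)\le0\ \text{a.e.}\quad\Longrightarrow\quad g^Y(\pi)=0\ \text{a.e.}\tag{6}$$

Suppose that $\inf_{\tilde C}g^Y<0$ on a nonnegligible set. By measurable selection, there are a nonnegligible predictable set $B$ and a bounded predictable process $y$ with $y\in\tilde C$ and $g^Y(y)<0$ on $B$. The strategy $y1_B+\pi^*1_{B^c}$ contradicts (6). Thus $Y$ solves (2).

Finally, let $Y'$ be any solution, with minimizer $\pi'\in\mathcal C$. Lemma 7 gives $\pi'\in\mathcal A$ and $e^{\alpha Y_t}\le J^{\pi'}_t\le e^{\alpha Y'_t}$. $\square$

REMARK 5. Condition (1) cannot be omitted. Take $S=(W,0)$ with $W$ a Brownian motion, $F=0$, $\mathcal Q=\{P\}$ and $\tilde C=\{y:y_1y_2=1\}$. Then $V(0)=-1$. Attaining this value would require $X^\pi=0$, which the constraint forbids.

It remains to prove the three lemmas. The first is the classical dynamic programming argument; see [8].

LEMMA 6 (Dynamic principle). *There is a càdlàg process $L$ with $L_t=\operatorname{ess\,inf}_{\pi\in\mathcal A}J^\pi_t$ for each $t$. For every $\pi\in\mathcal A$ of finite cost, $e^{-\alpha X^\pi}L$ is a submartingale.*

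PROOF. Call the essential infimum $L^\circ_t$. By optional sampling, $\mathcal A$ is stable under switching from one strategy to another at a stopping time. Let $\pi\in\mathcal A$ have finite cost, and let $\pi'\in\mathcal A$. Follow $\pi$, and switch to $\pi'$ at time $t$ on the event $\{J^{\pi'}_t<J^\pi_t\}$. The new strategy has finite cost, and its conditional cost at $t$ is $J^\pi_t\wedge J^{\pi'}_t$.

Iterating, we find $\pi^k\in\mathcal A$ of finite cost, equal to $\pi$ on $[0,t]$, with $J^{\pi^k}_t\downarrow L^\circ_t$. For $r\le t$, dominated convergence gives

$$E[e^{-\alpha X^\pi_t}L^\circ_t\mid\mathcal F_r]=\lim_ke^{-\alpha X^\pi_r}J^{\pi^k}_r\ge e^{-\alpha X^\pi_r}L^\circ_r.$$

So $e^{-\alpha X^\pi}L^\circ$ is a submartingale. Right limits of $L^\circ$ along the rationals therefore define a càdlàg process $L$, with $L_T=L_T^\circ$, for which $e^{-\alpha X^\pi}L$ is a submartingale and $L_t\ge L^\circ_t$.

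For $\pi$ of finite cost, $J^\pi$ has a right-continuous version, so $L_t\le J^\pi_t$. These strategies suffice to compute $L^\circ_t$, as we have seen. Hence $L_t=L^\circ_t$. $\square$

LEMMA 7 (Verification). *Let $Y$ be a semimartingale satisfying (3) and $Y_T=F$. If $\pi\in\mathcal C$ and $g^Y(\pi)\le0$ a.e., then $\pi\in\mathcal A$ and $J^\pi_t\le e^{\alpha Y_t}$.*

PROOF. By (II), $M=\exp(\alpha(Y-X^\pi))$ is a supermartingale, which gives the inequality. For $Q\in\mathcal Q$, the process $M/D$ is a positive $Q$-supermartingale. Thus $Q(\sup_tM_t/D_t>v)\le M_0/v$, and $\sup_t\log^+(M_t/D_t)$ is $Q$-integrable. It follows that

$$\alpha X^\pi=(\alpha Y-\log D)-\log(M/D)$$

is bounded below by a $Q$-martingale. By Definition 1, it is a $Q$-supermartingale. $\square$

The next lemma takes the place of the convex combinations used in the convex theory.

LEMMA 8 (Integrable cluster points). *Let $\pi^n\in\mathcal C$, and suppose that $(X^{\pi^n})$ is P-UT. Then there is $\pi\in\mathcal C$ such that, for a.e. $(\omega,t)$, the point $\pi_t(\omega)$ is a cluster point of $(\pi^n_t(\omega))_n$ modulo $\mathcal N_t(\omega)$.*

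PROOF. Here $\Xi=S$ and $X^n=X^{\pi^n}$. We first show that $\int_0^T\Phi(\pi^n)\,dA$ is bounded in probability. The increasing process $\langle X^{n,c}\rangle+\sum\chi(\Delta X^n)^2$ is dominated by $[X^n]$ and has jumps of size at most one. Stopping it at a fixed level shows that its compensator

$$G^n=\int(\Phi-|\beta|)(\pi^n)\,dA$$

is bounded in probability at time $T$. Moreover,

$$X^n=\int\beta(\pi^n)\,dA+N^n+\sum\big(\Delta X^n-\chi(\Delta X^n)\big).$$

The last process has variation at most $[X^n]$, and $N^n$ is a locally square integrable martingale with $d\langle N^n\rangle\le dG^n$. Integrate $\operatorname{sign}\beta(\pi^n)$ against this identity. The P-UT property and Lenglart's inequality show that $\int_0^T|\beta(\pi^n)|\,dA$ is bounded in probability.

The function $\Phi$ need not be coercive, because it does not measure the size of large jumps. To repair this, choose $r_k\ge1$ with $P(\sup_t|\Delta X^n_t|>r_k)\le4^{-k}$ for all $n$, and put

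$$\Psi(y)=\Phi(y)+\sum_{k\ge1}\nu(\{z:|yz|>r_k\}).$$

Let $B^{n,k}=\int\nu(\{z:|\pi^nz|>r_k\})\,dA$, the compensator of the number of jumps of $X^n$ exceeding $r_k$ in modulus. Stopped at the first such jump, it has expectation at most $4^{-k}$. Therefore

$$P(B^{n,k}_T>2^{-k})\le4^{-k}+2^{-k}.$$

Also $B^{n,k}_T\le\int_0^T\Phi(\pi^n)\,dA$. Use the first bound for large $k$ and the second for the remaining finitely many $k$. It follows that $\int_0^T\Psi(\pi^n)\,dA$ is bounded in probability. By Fatou's lemma,

$$\int_0^T\liminf_n\Psi(\pi^n)\,dA<\infty\quad\text{a.s.}\tag{7}$$

Next, for fixed $(\omega,t)$, the sublevel sets of $\Psi$ in $\mathcal N^\perp$ are bounded. Otherwise there are $y_j\in\mathcal N^\perp$ with $\Psi(y_j)$ bounded, $|y_j|\to\infty$ and $e_j=y_j/|y_j|\to e$. Clearly $ce=0$. On $\{z:ez\ne0\}$ we have $\sum_k1_{|y_jz|>r_k}\to\infty$, so Fatou's lemma gives $ez=0$ $\nu$-a.e. Consequently $|e_jz|\le|e_j-e|\,|z|$ $\nu$-a.e., and

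$$\Big|\frac{\beta(y_j)}{|y_j|}-e_jb\Big|\le\frac{\nu(\{|z|>1\})}{|y_j|}+|e_j-e|\,\nu(\{|y_jz|>1\})\longrightarrow0.$$

Here we used $\nu(\{|y_jz|>1\})\le\Phi(y_j)$. Hence $eb=0$, and the unit vector $e$ lies in $\mathcal N\cap\mathcal N^\perp$, which is impossible.

Let $\rho^n$ be the projection of $\pi^n$ onto $\mathcal N^\perp$. It is predictable, since $\mathcal N$ is the kernel of the predictable matrix

$$bb^{tr}+c+\int zz^{tr}(1+|z|^2)^{-1}\,\nu(dz).$$

We have $\Psi(\rho^n)=\Psi(\pi^n)$. Where the lower limit in (7) is finite, enumerate the indices $n$ at which $\Psi(\pi^n)$ exceeds it by at most one. These indices are predictable, and the corresponding $\rho^n$ are bounded at each $(\omega,t)$. A pointwise bounded sequence of measurable maps into $\mathbb R^d$ has a convergent subsequence with measurable indices [16]. We obtain a predictable cluster point $\rho$ with

$$\Phi(\rho)\le1+\liminf_n\Psi(\pi^n)\quad\text{a.e.}$$

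By (7) and (I), $\rho$ is $S$-integrable. By (1), $\rho\in\tilde C+\mathcal N$ a.e. Take for $\pi$ a predictable selection of $\tilde C\cap(\rho+\mathcal N)$, and put $\pi=\pi^1$ on the exceptional set. $\square$

**3. The Brownian model.** Now let the filtration be generated by an $m$-dimensional Brownian motion $W$, and let

$$dS_t=\sigma_t(dW_t+\theta_t\,dt),\qquad\int_0^T(|\sigma_t|^2+|\theta_t|^2)\,dt<\infty\ \text{a.s.},$$

with $\sigma$ and $\theta$ predictable. As in [13], put $p=\pi\sigma$ and $C_t=\tilde C_t\sigma_t$, and identify a strategy with $p$. Condition (1) says that $C_t$ is closed. Integrability of $\pi$ means $\int_0^T|p|^2dt<\infty$ a.s. We write $\Pi_C(a)$ for the set of points of $C$ nearest to $a$.

The BSDE of [13] is

$$Y_t=F-\int_t^TZ_s\,dW_s-\int_t^Tf(s,Z_s)\,ds,\tag{8}$$

$$f(t,z)=-\frac\alpha2\operatorname{dist}^2\Big(z+\frac{\theta_t}\alpha,C_t\Big)+z\theta_t+\frac{|\theta_t|^2}{2\alpha}.$$

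A solution consists of a continuous adapted $Y$ and a predictable $Z$ with $\int_0^T|Z|^2dt<\infty$ a.s. For any Itô process $dY=Z\,dW+a\,dt$, completing the square gives

$$\frac{g^Y(\pi)}\alpha=a-f(\cdot,Z)+\frac\alpha2\Big(\Big|p-Z-\frac\theta\alpha\Big|^2-\operatorname{dist}^2\Big(Z+\frac\theta\alpha,C\Big)\Big).\tag{9}$$

COROLLARY 9. *Suppose that $D=\mathcal E(-\int\theta\,dW)$ is the density process of a probability $Q$ with*

$$E_Q\Big[F^-+\int_0^T|\theta_t|^2dt\Big]<\infty.$$

*Take $\mathcal Q=\{Q\}$, and assume $V(0)>-\infty$. Among the solutions of (8) for which $Y$ is bounded below by a $Q$-martingale, there is a smallest one, $(Y,Z)$. We have $V(x)=-\exp(-\alpha(x-Y_0))$. Optimal strategies exist, and they are exactly the strategies with $p\in\Pi_C(Z+\theta/\alpha)$ a.e.*

PROOF. With the $Q$-Brownian motion $W^Q=W+\int\theta\,dt$, we have $\log D=-\int\theta\,dW^Q+\frac12\int|\theta|^2dt$. Thus $\sup_t|\log D_t|$ is $Q$-integrable. So $Q$ is a pricing measure, and (3) means that $Y$ is bounded below by a $Q$-martingale.

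If $Y$ solves (2) with minimizer $\pi$, then $\exp(\alpha(Y-X^\pi))$ is a positive local martingale. Hence $Y$ is an Itô process, and (9) turns (2) into (8). Conversely, let $(Y,Z)$ solve (8). A predictable choice $p\in\Pi_C(Z+\theta/\alpha)$ satisfies $|p|\le2|Z+\theta/\alpha|+|p^0|$ for any fixed strategy $p^0$. It is therefore integrable, and $Y$ satisfies (2) by (9). Theorem 4 now gives all the assertions. $\square$

REMARK 10. For bounded $\theta$ and $0\in C$, the hypotheses reduce to $E_Q[F^-]<\infty$ and $V(0)>-\infty$, and $E[e^{\alpha F}]<\infty$ suffices for the latter. The corresponding result in [14], formulated with a class D admissibility condition, assumes that $C$ is convex and that $E[e^{r\alpha F^+}+e^{\varepsilon F^-}]<\infty$ for some $r>1$ and $\varepsilon>0$.

We turn to uniqueness. From now on, $\theta$ and $\operatorname{dist}(0,C)$ are bounded, as in [13]. Let $\mathcal S^{\exp}$ be the class of continuous adapted processes $Y$ with $E[\exp(r\sup_t|Y_t|)]<\infty$ for all $r>0$. This is the uniqueness class of [2].

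THEOREM 11. (a) *If, for some $c>0$,*

$$E\big[\exp\big(c\,e^{\frac32\alpha|F|}\big)\big]<\infty,$$

*then (8) has exactly one solution with $Y\in\mathcal S^{\exp}$. It is the solution of Corollary 9.*

(b) *Let $0<\lambda<3/2$, and take $d=m=1$, $\sigma=1$, $\theta=0$. There are a fixed closed set $C\subset\mathbb R$ containing $0$ and a liability $F$ with*

$$E\big[\exp\big(e^{\lambda\alpha|F|}\big)\big]<\infty$$

*for which (8) has a continuum of solutions, with distinct values $Y_0$, such that $Y\in\mathcal S^{\exp}$ and $E\int_0^T|Z|^2dt<\infty$.*

For bounded $F$, the solution in (a) is the one found in [13], so the two value functions agree.

PROOF. Multiplying $F$, $Y$, $Z$ and $C$ by $\alpha$, we may assume $\alpha=1$. The letter $K$ denotes constants that may change from line to line.

*Proof of* (a). A predictable choice $p^0\in\Pi_C(0)$ is bounded, hence admissible, and has finite cost. So Corollary 9 applies. For its solution, the inequality $e^Y\le J^{p^0}$, the bound (5) and the Cauchy–Schwarz inequality give

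$$-K-KE[F^2\mid\mathcal F_t]^{1/2}\le Y_t\le K+\tfrac12\log E[e^{2F}\mid\mathcal F_t].$$

The inequalities of Jensen and Doob show that $Y\in\mathcal S^{\exp}$. We prove uniqueness in four steps.

*Step 1: an a priori bound.* Let $Y\in\mathcal S^{\exp}$ be any solution. Since $|f(t,z)|\le K+|z|^2$, the Itô–Tanaka formula shows that $\exp(2|Y_t|+2Kt)$ is a submartingale. Hence $e^{2|Y_t|}\le KE[e^{2|F|}\mid\mathcal F_t]$.

For large $v_0$, the function $\Lambda(v)=\exp(c(v\vee v_0)^{3/4})$ is convex. Define the continuous martingale $\Gamma_t=E[\Lambda(e^{2|F|})\mid\mathcal F_t]$. By Jensen's inequality there is $K_0\ge1$, independent of the solution, such that

$$e^{\frac32|Y_t|}\le\tfrac13K_0\log\Gamma_t.\tag{10}$$

*Step 2: a change of measure.* Let $(Y,Z)$ and $(Y',Z')$ be two solutions in the class, and put $\Delta=Y'-Y$. Choose a predictable $p\in\Pi_C(Z+\theta)$, and put $q=Z-p$. Then

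$$|q|\le|Z|+K,\qquad|p|\le2|Z|+K.\tag{11}$$

Fix $t_0<T$, $\ell\ge0$ and $R>x\ge72K_0$. The constants below do not depend on these parameters. Set $u_t=x+\int_{t_0}^t|Z|^2ds$. We work on the event $\{\Delta_{t_0}>\ell,\ \log\Gamma_{t_0}<3x\}$. Let $\tau$ be the first time after $t_0$ at which

$$\Delta=\ell,\qquad\text{or}\qquad\log\Gamma=3u,\qquad\text{or}\qquad u=R.$$

Since $\Delta_T=0$, we have $\tau\le T$. Off this event, put $\tau=t_0$. By (10), on $[t_0,\tau]$,

$$-\tfrac23\log(K_0u)\le Y\le\tfrac23\log(K_0u)-\ell,\qquad e^\Delta\le(K_0u)^{4/3}.\tag{12}$$

By (11), $\int_{t_0}^\tau|q|^2dt\le2u_\tau+K$ is bounded. So $M=\mathcal E(\int q1_{(t_0,\tau]}\,dW)$ is the density process of a probability $\tilde P$. Write $\tilde W$ for the associated Brownian motion, and $\tilde E$ for $\tilde P$-expectation given $\mathcal F_{t_0}$.

On $[t_0,\tau]$, the process $M$ equals $\exp(Y-X^p)$ up to an $\mathcal F_{t_0}$-measurable factor. By (9), $\exp(Y'-X^p)$ is a local submartingale. Thus $e^\Delta$ is a bounded $\tilde P$-submartingale on this interval, and

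$$e^{\Delta_{t_0}}\le e^\ell+\tilde E\big[e^{\Delta_\tau}1_{\{\log\Gamma_\tau=3u_\tau\}}\big]+\tilde E\big[e^{\Delta_\tau}1_{\{u_\tau=R\}}\big].\tag{13}$$

Both $\Gamma/M$ and $M\exp(-\int_{t_0}^\cdot|q|^2dt)$ are positive $\tilde P$-local martingales on $[t_0,\tau]$. Their geometric mean is therefore a supermartingale. It starts at $\Gamma_{t_0}^{1/2}$, and on $\{\log\Gamma_\tau=3u_\tau\}$ it ends above $e^{(u_\tau-K)/2}$. By (12), the middle term on the right of (13) is at most

$$K\,\Gamma_{t_0}^{1/2}\sup_{u\ge x}u^{4/3}e^{-u/2}.\tag{14}$$

*Step 3: a moment of $u_\tau$.* Put $a=2K_0e^{-3\ell/4}$ and $\gamma=1/(6a)$. We claim that

$$\tilde E[u_\tau^\gamma]\le Kx^\gamma.\tag{15}$$

Under $\tilde P$,

$$dY=Z\,d\tilde W+\big(\tfrac12(|Z|^2-|p|^2)+p\theta\big)\,dt.$$

By (11), the drift can be written as $\mu|Z|^2+r$ with

$$-\tfrac32\le\mu\le\tfrac12,\qquad|r|\le K(1+|Z|).$$

These two bounds on $\mu$ determine the critical exponent. Define the $C^2$ function

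$$\psi(\xi)=\begin{cases}2(e^{-\xi}-1+\xi),&\xi\le0,\\ \frac29(e^{3\xi}-1-3\xi),&\xi\ge0.\end{cases}$$

For every $\mu\in[-\frac32,\frac12]$ it satisfies

$$\tfrac12\psi''+\mu\psi'\ge1,\qquad0\le\psi\le|\psi'|\le2\max(e^{-\xi},e^{3\xi}).$$

Set

$$\xi=Y-\tfrac13\log(K_0u)+\tfrac34\ell,\qquad v=\frac{\psi(\xi)}{au},\qquad w=\frac{|\psi'(\xi)|}{au}.$$

By (12), $2\max(e^{-\xi},e^{3\xi})\le au$, so $0\le v\le w\le1$ on $[t_0,\tau]$. By Itô's formula, $d\langle v\rangle=w^2|Z|^2dt$, and the drift of $v$ is

$$|Z|^2\Big(\frac{\frac12\psi''+\mu\psi'}{au}-\frac{\psi'}{3au^2}-\frac vu\Big)+\frac{r\psi'}{au}\ \ge\ |Z|^2\Big(\frac1{au}-\frac{2w}u\Big)-|r|w.$$

Let $\Theta(v)=3-v-v^2$. On $[0,1]$ we have $1\le\Theta\le3$, $-3\le\Theta'\le-1$ and $\Theta''=-2$. Hence the drift of $u^\gamma\Theta(v)$ is at most

$$u^\gamma\Big\{|Z|^2\Big(\frac{3\gamma}u-\frac1{au}+\frac{6w}u-w^2\Big)+K(1+|Z|)w\Big\}.$$

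Now $3\gamma-1/a=-1/(2a)$. Since $u\ge36a$, we also have

$$\frac{6w}u\le\frac{w^2}2+\frac{18}{u^2}\le\frac{w^2}2+\frac1{2au}.$$

The expression in braces is thus at most $-\frac12w^2|Z|^2+K(1+|Z|)w$, which is bounded above by a constant. So $e^{-Kt}u^\gamma\Theta(v)$ is a $\tilde P$-supermartingale on $[t_0,\tau]$, and (15) follows.

*Step 4: conclusion.* First take $\ell=\ell_0$ so large that $\gamma>4/3$. By (12) and (15), the last term of (13) is at most $KR^{4/3}(x/R)^\gamma$. Let $R\to\infty$ and then $x\to\infty$, using (14). We find that $\{\Delta_{t_0}>\ell_0\}$ is a null set. As $t_0$ is arbitrary, $\Delta\le\ell_0$.

Now take $\ell=0$. The last term of (13) is then at most $Ke^{\ell_0}(x/R)^\gamma$ with $\gamma>0$, and the same limits give $\Delta\le0$. By symmetry $Y=Y'$, and consequently $Z=Z'$.

*Proof of* (b). We build a solution whose coefficient $\mu$ is close to the two extreme values of Step 3. We first work on an infinite time interval, and then compress it into $[0,T)$.

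Choose $\eta\in(0,1)$ so small that $\rho=(1+\eta)/(1-\eta)$ satisfies

$$\lambda(\rho-\tfrac13)<1.\tag{16}$$

Let $0<\delta\le1/16$ and $u_0\ge1$, to be fixed below, and put

$$C=\{0\}\cup\{\delta^j:j\in\mathbb Z\},\qquad h(z)=\tfrac12\operatorname{dist}^2(z,C).$$

Thus $f=-h$. Let $\zeta:\mathbb R\to[\frac14,\frac12+\delta]$ be Lipschitz, equal to $\frac14$ on $(-\infty,-1]$ and to $\frac12+\delta$ on $[1,\infty)$. Then $h(\zeta)\ge1/128$. The points of $C$ nearest to $\frac14$ and to $\frac12+\delta$ are $\delta$ and $1$, respectively. They remain nearest under perturbations smaller than $\delta/2$.

For a Brownian motion $(B_u)_{u\ge u_0}$, solve the Lipschitz equation

$$d\xi=\zeta(\xi)\,dB-\Big(h(\zeta(\xi))+\frac1{3u}\Big)du,\qquad\xi_{u_0}=0.$$

Put $z=\zeta(\xi)$ and $y=\xi+\frac13\log u$, and let $p$ be the smallest point of $\Pi_C(z)$. Then $dy=z\,dB-h(z)\,du$. With the notation $d\tilde B=dB-(z-p)\,du$,

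$$d\xi=z\,d\tilde B+b\,du,\qquad b=\tfrac12(z^2-p^2)-\frac1{3u}.$$

Let $\varphi>0$ be a $C^2$ function that is constant on $[-1,1]$, equals $e^{-(1-\eta)\xi}$ for $\xi\le-2$, and equals $e^{3(1-\eta)\xi}$ for $\xi\ge2$. In the last two regions, $\frac12z^2\varphi''+b\varphi'$ is a positive multiple of, respectively,

$$-\frac\eta{32}+\frac{\delta^2}2+\frac1{3u}\qquad\text{and}\qquad\frac{(4-3\eta)(\frac12+\delta)^2-1}2-\frac1{3u}.$$

Fix $\delta$ small and $u_0$ large so that both are negative for $u\ge u_0$. Then $\frac12z^2\varphi''+b\varphi'\le K_1$ everywhere, for some $K_1>0$. Define

$$n_u=n_0+\int_{u_0}^us^{-1-\eta}\varphi'(\xi_s)z_s\,d\tilde B_s,\qquad n_0=u_0^{-1-\eta}\varphi(0)+\frac{K_1}\eta u_0^{-\eta}.$$

Itô's formula, applied to $u^{-1-\eta}\varphi(\xi_u)+K_1u^{-\eta}/\eta$, gives the pathwise bound

$$0<u^{-1-\eta}\varphi(\xi_u)\le n_u.\tag{17}$$

Let $\tau$ be the first time at which $n=2n_0$. For $u\le\tau$, (17) yields

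$$-\rho\log u-K\le\xi_u\le\tfrac13\rho\log u+K,$$

and hence, since $\rho>1$,

$$|y_u|\le(\rho-\tfrac13)\log u+K.\tag{18}$$

On the other hand, $y$ has drift at most $-1/128$. So on $\{\tau>u\}$,

$$\int_{u_0}^uz\,dB\ge\frac u{128}-K\log u-K.$$

Since $|z|\le1$, the exponential martingale inequality shows that $P(\tau>u)$ decays exponentially. Together with (16) and (18), this gives

$$E\Big[\exp\Big(e^{\lambda\sup_{u\le\tau}|y_u|}\Big)\Big]<\infty.\tag{19}$$

For $\varepsilon\ge0$ and $u\le\tau$, put

$$N=1+\varepsilon(2n_0-n),\qquad y^\varepsilon=y+\log N.$$

Then $1\le N\le1+2\varepsilon n_0$ and

$$y^\varepsilon_\tau=y_\tau,\qquad y^\varepsilon_{u_0}=y_{u_0}+\log(1+\varepsilon n_0).$$

We have $dN=Na\,d\tilde B$ with $a=-\varepsilon u^{-1-\eta}\varphi'(\xi)z/N$. This process vanishes when $|\xi|\le1$. By (17) and $|\varphi'|\le K\varphi$, it satisfies $|a|\le K\varepsilon$. For all small $\varepsilon$, therefore, $p$ is also a point of $C$ nearest to $z+a$, and

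$$dy^\varepsilon=(z+a)\,dB-\Big(\tfrac12(z-p)^2+a(z-p)+\tfrac12a^2\Big)du=(z+a)\,dB-h(z+a)\,du.$$

It remains to change time. Put $k_t=\delta^{-j}$ for $T(1-\delta^{2j})\le t<T(1-\delta^{2j+2})$, $j\ge0$. The clock $u(t)=u_0+\int_0^tk^2ds$ increases to infinity as $t\uparrow T$. We may therefore define $B$ by $B_{u(t)}=\int_0^tk\,dW$. Set

$$F=y_\tau,\qquad Y^\varepsilon_t=y^\varepsilon_{u(t)\wedge\tau},\qquad Z^\varepsilon_t=k_t\,(z+a)_{u(t)}1_{\{u(t)\le\tau\}}.$$

As $\tau<\infty$ a.s., $Y^\varepsilon$ equals $F$ on a neighbourhood of $T$. Since $k_tC=C$, we have $h(k_tz)=k_t^2h(z)$, and $h(0)=0$. Hence $(Y^\varepsilon,Z^\varepsilon)$ solves (8) for every small $\varepsilon\ge0$. The required integrability follows from (19) and $\int_0^T|Z^\varepsilon|^2dt\le K\tau$. $\square$

REMARK 12. For unbounded $F$ and nonconvex constraints, the value depends on the notion of admissibility. In the construction above, replace the shift $\frac13\log u$ by $-\frac13\rho\log u$, change the term $1/(3u)$ accordingly, and enlarge $u_0$. The bound (18) becomes $-K\log u-K\le y_u\le K$. We again obtain solutions $Y^\varepsilon\in\mathcal S^{\exp}$, now bounded above.

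If $e^{-X^\pi}$ is of class D, as required in [13], then $e^{Y^\varepsilon-X^\pi}$ is a submartingale. So $\pi$ has cost at least $e^{Y_0^\varepsilon}$. In contrast, the strategy $k_tp_{u(t)}1_{\{u(t)\le\tau\}}$ has a square integrable martingale as its gain, and by Lemma 7 its cost is at most $e^{Y^0_0}<e^{Y_0^\varepsilon}$. Strategies satisfying the class D condition, in particular those with wealth bounded below, therefore do not approach the value $V$.
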